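# Prime ideals and simple quotients of twisted generalized Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futorny and Hartwig parametrized the simple quotients of a multiparameter twisted Weyl algebra in which the generators remain regular, assuming that certain parameters are not roots of unity. We remove both hypotheses. More generally, we classify all prime ideals and all simple quotients of every twisted generalized Weyl algebra (TGWA) of type $(A_1)^n$ over a commutative noetherian ring. In arbitrary Cartan type we classify all graded-simple quotients, and all simple quotients when the action is free. We also compute Goldie ranks and show that a TGWA over a noetherian ring need not be noetherian.

## 1. Known and new results

Throughout, $\Bbbk$ is a field, $R$ is a commutative noetherian $\Bbbk$-algebra, and $g\mapsto\sigma_g$ is an action of $\mathbb Z^n$ on $R$ by $\Bbbk$-automorphisms, with generators $\sigma_1,\dots,\sigma_n$. We write $g\mathfrak p=\sigma_g(\mathfrak p)$. The symbols $\operatorname{Cen}$, $\operatorname{rk}$ and $\doteq$ denote the centre, the Goldie rank, and equality up to a factor in $\Bbbk^\times$.

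### 1.1. Previous results

The *multiparameter twisted Weyl algebra* $A_n^k(r,s,\Lambda)$ of [FH] is the TGWA over $R=\Bbbk[u_1^{\pm1},\dots,u_n^{\pm1},v_1^{\pm1},\dots,v_n^{\pm1}]$ with
$$\sigma_i(u_j)=r_{ij}^{-1}u_j,\quad \sigma_i(v_j)=s_{ij}^{-1}v_j,\quad t_i=\frac{(r_{ii}u_i)^k-(s_{ii}v_i)^k}{r_{ii}^k-s_{ii}^k},\quad \mu_{ij}=r_{ji}^{-k}\lambda_{ji}.$$
Here $r_{ij}^k=s_{ij}^k$ and $\lambda_{ij}\lambda_{ji}=1$ for $i\ne j$, and $q_i:=(r_{ii}/s_{ii})^k\neq1$. The invariant ring $R^{\mathbb Z^n}$ is spanned by the monomials $u^a$ (in the $u_i$ and $v_i$) with $a$ in a lattice $G\subseteq\mathbb Z^{2n}$.

The main theorem of [FH] assumes that no $q_i$ is a root of unity. It states that the simple quotients *in which all $X_i,Y_i$ are regular* are the algebras $A/\mathfrak nA$ with $\mathfrak n\in\operatorname{Max}R^{\mathbb Z^n}$. They are TGWAs, and they are all domains if and only if $\mathbb Z^{2n}/G$ is torsion-free.

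The strongest related results known to us are as follows.

- There are criteria for the algebra itself to be simple. They are due to Jordan [J] and Bavula [B1] for generalized Weyl algebras, Hartwig–Öinert [HO] for TGWAs, and Gaddis–Rosso–Won [GRW] for Bell–Rogalski algebras.
- Musson–Van den Bergh [MV] describe primes of graded algebras with cyclic components over a polynomial ring with a translation action, under finiteness hypotheses. Meinel [M] applies this to tensor products of classical generalized Weyl algebras.
- In rank one, Ebrahim [E] describes the graded ideals and part of the prime spectrum, and Fish–Jordan [FJ] compute Goldie ranks for certain ambiskew rings.
- Full spectra are known for particular families, such as quantized Weyl algebras away from roots of unity [AJ] and the first quantum Weyl algebra at a root of unity [B2].

To our knowledge, Theorems A–D below are new in the stated generality.

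### 1.2. Arbitrary Cartan type

Call a ring $B=\bigoplus_{g\in\mathbb Z^n}B_g$ *$\sigma$-graded* if $B_0=R$ and $br=\sigma_g(r)b$ for $b\in B_g$, $r\in R$. Every consistent TGWA over $R$ is $\sigma$-graded, as is every Bell–Rogalski algebra over $R$. For $\mathfrak p\in\operatorname{Spec}R$ put
$$C(\mathfrak p)=\{g:B_{-g}B_g\not\subseteq\mathfrak p\},\qquad[\mathfrak p]=\{g\mathfrak p:g\in C(\mathfrak p)\}.$$
We call $[\mathfrak p]$ a *class*. For a class $O$ put
$$J_O=\bigcap_{\mathfrak p\in O}\mathfrak p,\qquad P_O=\bigoplus_g\{a\in B_g:B_{-g}a\subseteq J_O\}.$$
A graded ideal is *nondegenerate* if every strictly larger graded ideal has a strictly larger degree-zero part.

**Theorem A.** *Let $B$ be $\sigma$-graded, not necessarily noetherian.*

1. *The map $O\mapsto P_O$ is a bijection from the finite classes onto the nondegenerate graded primes. The ring $B/P_O$ is Goldie of rank $|O|$.*
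2. *The maximal graded ideals are the $P_O$ such that $O$ is finite and its Zariski closure contains no other finite class.*
3. *If $\mathbb Z^n$ acts freely on $\operatorname{Max}R$, every ideal is graded, so (2) lists all simple quotients.*

### 1.3. Type $(A_1)^n$, with an arbitrary action

We say that $A$ has *type $(A_1)^n$* if it is generated by $R$ and elements $X_i,Y_i$ $(1\le i\le n)$ with the following properties.

- $X_ir=\sigma_i(r)X_i$, $\;Y_ir=\sigma_i^{-1}(r)Y_i$, $\;Y_iX_i=t_i\in R$ and $X_iY_i=\sigma_i(t_i)$.
- For $i\ne j$ we have $\sigma_i(t_j)\doteq t_j$, and $X_i,Y_i$ commute with $X_j,Y_j$ up to nonzero scalars.
- The monomials $Z^g=Z_1^{(g_1)}\cdots Z_n^{(g_n)}$ form an $R$-basis, where $Z_i^{(m)}=X_i^m$ and $Z_i^{(-m)}=Y_i^m$ for $m\geq0$.

Thus $A_g=RZ^g=Z^gR$. This covers all regular consistent TGWAs of type $(A_1)^n$ over $R$, by [FH, Theorem 4.1] and the regularity of $Z^gZ^{-g}$. It also covers all generalized Weyl algebras over $R$, with arbitrary $t_i$.

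A *pattern* $\pi$ is a partition $\{1,\dots,n\}=F\sqcup I_0\sqcup I_+\sqcup I_-$, with empty parts allowed. Put $I=I_0\cup I_+\cup I_-$. A prime $Q$ *has pattern $\pi$* if the generators behave modulo $Q$ as in the following table, which also defines $W_i$ and $U_i$.

| $i\in$ | $X_i$ | $Y_i$ | $W_i$ | $U_i$ |
|---|---|---|---|---|
| $I_0$ | regular | regular | $X_i$ | $X_i$ |
| $I_+$ | regular | nilpotent | $X_i$ | $X_i$ |
| $I_-$ | nilpotent | regular | $Y_i$ | $Y_i^{-1}$ |
| $F$ | nilpotent | nilpotent | – | – |

Call $g\in\mathbb Z^I$ *positive* if $g_i>0$ on $I_+$ and $g_i<0$ on $I_-$. This is vacuous if $I_+=I_-=\emptyset$.

Inverting the $W_i$ in $A_I=\bigoplus_{g\in\mathbb Z^I}A_g$ gives a skew Laurent ring
$$T_\pi=R[U_i^{\pm1}:i\in I],\qquad U_ir=\sigma_i(r)U_i,\qquad U_iU_j\doteq U_jU_i.$$
Let $\operatorname{pr}:A\to A_I\to T_\pi$ be the graded projection followed by localization.

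The primes $\mathfrak P$ of $T_\pi$ have a classical description, recovered in §2. The ideal $J=\mathfrak P\cap R$ is the intersection of a finite $\mathbb Z^I$-orbit $\Omega\subseteq\operatorname{Spec}R$. Put $K=\operatorname{Fract}(R/J)$ and $\mathcal T=K[U_i^{\pm1}:i\in I]$. Then $\operatorname{Cen}(\mathcal T)$ is a Laurent polynomial ring over a field, and its degrees form a subgroup $L\subseteq\mathbb Z^I$. For fixed $J$, the primes $\mathfrak P$ are the preimages of the ideals $\mathfrak z\mathcal T$ with $\mathfrak z\in\operatorname{Spec}\operatorname{Cen}(\mathcal T)$.

Call $\mathfrak P$ *admissible* if:

- **(A1)** For $j\in F$, we have $t_j\in J$ and $\sigma_j^m(t_j)\in J$ for some $m\ge1$. Let $d_j$ be the least such $m$.
- **(A2)** For $i\in I$, the element $t_i$ is regular in $R/J$ if and only if $i\in I_0$.

Put $d=\prod_{j\in F}d_j$. Let $A'$ and $R'$ be the images in $T_\pi/\mathfrak P$ of $A_I$ and $\bigoplus_{g\in L}A_g$. We show in §4 that $R'$ is commutative and stable under conjugation by the $U_i^{\pm1}$.

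**Theorem B.** *Let $A$ have type $(A_1)^n$.*

1. *Every prime of $A$ has a pattern. The map*
$$\mathfrak P\longmapsto Q_{\mathfrak P}=\{a\in A:\operatorname{pr}(AaA)\subseteq\mathfrak P\}$$
*is a bijection from the admissible primes of $T_\pi$ onto the primes of pattern $\pi$. Moreover $\operatorname{Fract}(A/Q_{\mathfrak P})\cong M_d(\operatorname{Fract}(T_\pi/\mathfrak P))$.*
2. *The ideal $Q_{\mathfrak P}$ is maximal if and only if all of the following hold:*
   - **(M1)** *$\mathfrak z$ is maximal;*
   - **(M2)** *$L$ contains a positive vector;*
   - **(M3)** *no nonzero proper ideal of $R'$ is stable under conjugation by all $U_i^{\pm1}$;*
   - **(M4)** *$R't_i+R'\sigma_i^m(t_i)=R'$ for all $i\in I_0$ and $m\geq1$.*

   *In that case $A/Q_{\mathfrak P}\cong M_d(A')$.*

### 1.4. Multiparameter twisted Weyl algebras

Let $A=A_n^k(r,s,\Lambda)$ with arbitrary $q_i\neq1$. Let $\ell_i\le\infty$ be the order of $q_i$, and put $\xi_i=(u_i/v_i)^k$. Now $T_\pi$ is a quantum torus. Its centre is spanned by the monomials $u^aU^g$ with $(a,g)$ in a lattice $G_\pi\subseteq\mathbb Z^{2n}\times\mathbb Z^I$.

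**Theorem C.**

1. *The primes of $A$ correspond bijectively, via $\mathfrak P=\mathfrak nT_\pi$, to the pairs $(\pi,\mathfrak n)$ with $\mathfrak n\in\operatorname{Spec}\operatorname{Cen}(T_\pi)$ such that:*
   - *$\ell_i<\infty$ for all $i\notin I_0$;*
   - *$q_j\xi_j-1\in\mathfrak n$ for all $j\in F$;*
   - *for $i\in I$ with $\ell_i<\infty$, one has $\xi_i^{\ell_i}-1\in\mathfrak n$ exactly when $i\notin I_0$.*
2. *The quotient is simple if and only if $\mathfrak n$ is maximal and some $(a,g)\in G_\pi$ has $g$ positive.*
3. *Suppose $\Bbbk$ is algebraically closed and $\mathfrak n$ is maximal. Let $\Theta$ be the torsion subgroup of $(\mathbb Z^{2n}\times\mathbb Z^I)/G_\pi$, and let $\Theta_0$ be the radical of the commutation pairing restricted to $\Theta$. Then the quotient has Goldie rank*
$$\sqrt{|\Theta|\,|\Theta_0|}\;\prod_{j\in F}\ell_j.$$

In the parameter range of [FH] we obtain every ideal, and the rank of each simple quotient over any field.

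**Theorem D.** *Suppose no $q_i$ is a root of unity.*

1. *The $X_i,Y_i$ are regular in every factor ring of $A$. The map $\mathfrak a\mapsto\mathfrak aA$ is a bijection from the ideals of $R^{\mathbb Z^n}$ onto the ideals of $A$.*
2. *Let $\Theta$ be the torsion subgroup of $\mathbb Z^{2n}/G$, of exponent $\nu$. For $\mathfrak n\in\operatorname{Max}R^{\mathbb Z^n}$ with residue field $K_{\mathfrak n}$, define*
$$\chi_{\mathfrak n}:\Theta\to K_{\mathfrak n}^\times/(K_{\mathfrak n}^\times)^\nu,\qquad a+G\mapsto u^{\nu a}.$$
*Then $\operatorname{rk}(A/\mathfrak nA)=|\ker\chi_{\mathfrak n}|$. In particular, $A/\mathfrak nA$ is a domain exactly when $\chi_{\mathfrak n}$ is injective.*

We do not classify the non-graded maximal ideals of TGWAs outside type $(A_1)^n$.

### 1.5. Tools and credit

Our classes adapt to prime ideals the supports of simple weight modules used in [MV] and [H]. The definition of $P_O$ uses the Cohen–Rowen gradation form, as in [HO]. Localizing at the generators follows [J] and [HO]. Passing to centres of graded-simple rings is the Goodearl–Letzter stratification method [BG].

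We use four standard facts. Ore sets are two-sided.

**(F1)** In a $\mathbb Z^n$-graded ring, primeness of a graded ideal can be tested on graded ideals. Hence the largest graded ideal $Q^{\rm gr}$ inside a prime $Q$ is prime.

**(F2)** [GW, Ch. 10] If $S$ is an Ore set in a noetherian ring $A$, then $A_S$ exists and is noetherian. Its primes correspond, by contraction, to the primes of $A$ disjoint from $S$. The set $S$ is regular modulo each such prime.

**(F3)** [GW, Ch. 10] If $S$ is an Ore set of regular elements of a ring $B$ and $B_S$ is noetherian, then $NB_S$ is an ideal for every ideal $N$ of $B$. If $B_S$ is also simple, every nonzero ideal of $B$ therefore meets $S$.

**(F4)** [BG, II.3.7–II.3.8] If $E$ is $\mathbb Z^m$-graded and graded-simple, then $\operatorname{Cen}(E)$ is a Laurent polynomial ring in homogeneous variables over a field. Extension and contraction are inverse bijections between the ideals of $\operatorname{Cen}(E)$ and those of $E$, and hence between their primes.

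## 2. Proof of Theorem A

Since $R$ is noetherian, distinct primes in one $\mathbb Z^n$-orbit are incomparable.

**Lemma 2.1.** *Let $O=[\mathfrak p]$.*

(a) *If $g\in C(\mathfrak p)$, then $C(g\mathfrak p)=C(\mathfrak p)-g$. Hence the classes partition $\operatorname{Spec}R$, and $H(\mathfrak p)=\{g\in C(\mathfrak p):g\mathfrak p=\mathfrak p\}$ is a group.*

(b) *If $N$ is an ideal of $B$ with $N\cap R\subseteq\mathfrak p$, then $N\cap R\subseteq J_O$.*

(c) *$P_O$ is the largest graded ideal whose degree-zero part lies in $\mathfrak p$. It is a nondegenerate prime, and $P_O\cap R=J_O$.*

*Proof.* Let $g\in C(\mathfrak p)$. Choose $a\in B_g$ and $b\in B_{-g}$ with $ba\notin\mathfrak p$. For $x\in R$ we have $bxa=\sigma_{-g}(x)ba$, so
$$bxa\in\mathfrak p\iff x\in g\mathfrak p.$$
This proves (b). Taking $x=ab$ gives $-g\in C(g\mathfrak p)$. Taking $x\in B_{-h}B_h$ gives $g+C(g\mathfrak p)\subseteq C(\mathfrak p)$. The same inclusion for the pair $(-g,g\mathfrak p)$ completes (a).

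For (c), first note that
$$B_{-h}J_OB_h=\sigma_{-h}(J_O)B_{-h}B_h\subseteq J_O.$$
Indeed, for $\mathfrak q\in O$, either $B_{-h}B_h\subseteq\mathfrak q$ or $h\mathfrak q\in O$.

Clearly $P_O$ is a left ideal with degree-zero part $J_O$. Let $a\in(P_O)_g$, $c\in B_h$ and $b\in B_{-g-h}$. Then
$$(bac)^2=ba\,(cba)\,c\in B_{-h}J_OB_h\subseteq J_O.$$
As $J_O$ is radical, $bac\in J_O$. So $P_O$ is a two-sided ideal. By (b) it contains every graded ideal with degree-zero part in $\mathfrak p$. This maximality gives nondegeneracy and, with (F1), primeness. ∎

**Lemma 2.2.** *Let $O$ be finite. The set $\Sigma$ of regular elements of $R/J_O$ is an Ore set of regular elements of $\bar B=B/P_O$. The localization $E=E_O$ has $E_0=\prod_{\mathfrak p\in O}\operatorname{Fract}(R/\mathfrak p)$. If $e_{\mathfrak p}$ are the primitive idempotents of $E_0$, then:*

(a) *$E_ge_{\mathfrak p}\ne0$ exactly when $g\in C(\mathfrak p)$, and then $E_ge_{\mathfrak p}=e_{g\mathfrak p}E_ge_{\mathfrak p}$;*

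(b) *$E$ is graded-simple, and $E\cong M_{|O|}(D)$ for a noetherian domain $D$.*

*Proof.* By definition of $P_O$, every nonzero $a\in\bar B_g$ satisfies $\bar B_{-g}a\ne0$. Also $a\bar B_{-g}\neq0$, for otherwise $(\bar B_{-g}a)^2=0$ in the reduced ring $R/J_O$. Hence elements of $\Sigma$ are regular in $\bar B$.

Let $t\in R$ represent an element of $\Sigma$, and let $a\in\bar B_g$. By incomparability, the only primes in the orbit of $O$ that contain $J_O$ are the members of $O$. So no prime in that orbit contains $Rt+J_O$. Prime avoidance gives $t'\in\sigma_g(Rt+J_O)$ outside every member of $O$, and then $t'a\in\bar Bt$. For inhomogeneous $a$, multiply the elements $t'$ obtained for its components. The other Ore condition is symmetric.

Every nonzero $x\in E_g$ still satisfies $\bar B_{-g}x\ne0$. Thus $E_ge_{\mathfrak p}\neq0$ if and only if $\bar B_{-g}\bar B_ge_{\mathfrak p}\ne0$, that is, $g\in C(\mathfrak p)$. The ideal $g\mathfrak p$ annihilates $E_ge_{\mathfrak p}$ on the left, so incomparability gives (a).

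For $0\ne x\in E_ge_{\mathfrak p}$, there is $y\in e_{\mathfrak p}E_{-g}e_{g\mathfrak p}$ with $yx=e_{\mathfrak p}$, since $E_0e_{\mathfrak p}$ is a field. Then $xy$ is a nonzero idempotent of the field $E_0e_{g\mathfrak p}$, so $xy=e_{g\mathfrak p}$. It follows that $E$ is graded-simple and that $E\cong M_{|O|}(D)$ with $D=e_{\mathfrak p}Ee_{\mathfrak p}$. It also follows that $D$ is a crossed product of the free abelian group $H(\mathfrak p)$ over a field. Such a ring is a noetherian domain. ∎

*Proof of Theorem A.* (1) A finite class $O$ is the set of minimal primes over $J_O$, so the map is injective. Lemma 2.2 gives the Goldie assertion.

Let $P$ be a nondegenerate graded prime. We first show that $P_0$ is radical. Choose a nonzero homogeneous $x\in B/P$ whose right annihilator $\mathfrak q$ in $R$ is maximal among such annihilators. Then $\mathfrak q$ is prime. Every nonzero homogeneous $y\in Bx$ has right annihilator $\mathfrak q$, hence left annihilator $(\deg y)\mathfrak q$. Since $B/P$ is prime, $Bx$ is a faithful $B/P$-module. So $P_0$ is an intersection of primes.

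Let $\mathfrak p_1,\dots,\mathfrak p_m$ be the minimal primes over $P_0$. The ideal $\bigcap_iP_{[\mathfrak p_i]}$ contains $P$ and has degree-zero part $P_0$, so it equals $P$. By primeness, $P=P_{[\mathfrak p]}$ for some $\mathfrak p=\mathfrak p_i$.

Suppose $g\in C(\mathfrak p)$ and $P_0\subseteq\mathfrak q'\subseteq g\mathfrak p$ with $\mathfrak q'$ prime. Then $-g\in C(g\mathfrak p)\subseteq C(\mathfrak q')$. Lemma 2.1(b) gives $P_0\subseteq(-g)\mathfrak q'\subseteq\mathfrak p$, whence $\mathfrak q'=g\mathfrak p$. So every member of $[\mathfrak p]$ is minimal over $P_0$, and the class is finite.

(2) Maximal graded ideals are prime and nondegenerate. By Lemma 2.1(c), $P_O\subseteq P_{O'}$ exactly when $O'$ lies in the closure of $O$. Now apply (1).

(3) For $g\ne h$, the elements $\sigma_h(r)-\sigma_g(r)$ generate the unit ideal of $R$, since a maximal ideal containing them all would be fixed by $h-g$. Let $a$ lie in an ideal $N$ and have nonzero components $a_g,a_h$. The element $ar-\sigma_g(r)a\in N$ has fewer components. By induction, $(\sigma_h(r)-\sigma_g(r))a_h\in N$ for all $r$. Hence $a_h\in N$. ∎

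Now suppose $B$ is noetherian. Since $E_O$ is graded-simple, (F3) shows that an ideal of $B/P_O$ contains a nonzero graded ideal exactly when it meets $\Sigma$. So (F2) and (F4) give order isomorphisms
$$\{Q\in\operatorname{Spec}B:Q^{\rm gr}=P_O\}\cong\operatorname{Spec}E_O\cong\operatorname{Spec}\operatorname{Cen}(E_O).\tag{2.1}$$

For $B=T_\pi$, every homogeneous component contains a unit. So all graded ideals are nondegenerate, the classes are the $\mathbb Z^I$-orbits, and $E_\Omega=\mathcal T$. This gives the description of $\operatorname{Spec}T_\pi$ in §1.3.

## 3. Proof of Theorem B(1)

We repeatedly use the identities
$$Y_i^mX_i^m=t_i\,\sigma_i^{-1}(t_i)\cdots\sigma_i^{1-m}(t_i),\qquad X_i^mY_i^m=\sigma_i(t_i)\cdots\sigma_i^m(t_i).\tag{3.1}$$

**Step 1: localization.** Filter $A$ with $R$ in degree $0$ and the $X_i,Y_i$ in degree $1$. The associated graded ring is a quotient of an iterated skew polynomial ring of automorphism type over $R$. Hence $A$ is noetherian.

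Fix a pattern $\pi$, and let $S$ be the multiplicative set generated by $\Bbbk^\times$ and the $W_i$. Put $w=\prod_{i\in I}W_i$. Since $A_g=RZ^g=Z^gR$, for $a\in A$ and $s\in S$ we have $w^ma\in As$ and $aw^m\in sA$ for large $m$. So $S$ is an Ore set.

In particular, the powers of any single $X_i$ or $Y_i$ form an Ore set. By (F2), each of these generators is regular or nilpotent modulo any prime. Thus every prime has a pattern.

Put $B=A_S$. For $s\in S$, the module $A_{\deg s}=sR$ is free on $s$, so $B_0=R$. Thus $B$ is $\sigma$-graded, with
$$B_g=RU^{g_I}Z^{g_F},\qquad\bigoplus_{g\in\mathbb Z^I}B_g=T_\pi,$$
where $g_I,g_F$ are the coordinate projections of $g$. For this ring,
$$C(\mathfrak p)=\mathbb Z^I\times\prod_{j\in F}C_j(\mathfrak p),\qquad C_j(\mathfrak p)=\{m:Z_j^{(-m)}Z_j^{(m)}\notin\mathfrak p\}.$$
By (3.1), $C_j(\mathfrak p)$ is an interval containing $0$. Its maximum is $0$ exactly when $t_j\in\mathfrak p$. Call a class *bounded* if all these intervals are finite.

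**Step 2: graded primes.** We claim that the graded primes of $B$ modulo which all $X_j,Y_j$ $(j\in F)$ are nilpotent are exactly the $P_O$ with $O$ finite and bounded.

Let $P$ be such a prime. The set $\Phi=\{g_F:(B/P)_g\neq0\}$ is finite. Let $N$ be a graded ideal of $B/P$ with $N_0=0$. Since the $U_i$ are units, $N_g=0$ for all $g\in\mathbb Z^I$.

In a nonzero product of more than $|\Phi|$ homogeneous elements of $N$, two initial subproducts would have degrees with the same $F$-part. The segment between them would lie in some $N_g$ with $g\in\mathbb Z^I$, and would vanish. Hence $N$ is nilpotent, so $N=0$. Thus $P$ is nondegenerate, and $P=P_O$ with $O$ finite by Theorem A. Nilpotence of $X_j$ and $Y_j$ makes $O$ bounded.

Conversely, let $O$ be finite and bounded. For large $m$ we have $\pm m\notin C_j(\mathfrak q)$ for all $\mathfrak q\in O$. So $X_j^m,Y_j^m\in P_O$, proving the claim.

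By Lemma 2.1(a), the members of such a class that contain all $t_j$ $(j\in F)$ form a single $\mathbb Z^I$-orbit $\Omega$. Put $J=\bigcap\Omega$. For $j\in F$, the group $\mathbb Z^I$ only rescales $\sigma_j^m(t_j)$, so this element lies in a member of $\Omega$ exactly when it lies in $J$.

Consequently, by (3.1), finite bounded classes correspond bijectively to finite $\mathbb Z^I$-orbits satisfying (A1). For $\mathfrak p\in\Omega$ we have $C_j(\mathfrak p)=\{1-d_j,\dots,0\}$, and
$$O=\bigsqcup_{m\in\mathcal M}(-m)\Omega,\qquad\mathcal M=\prod_{j\in F}\{0,\dots,d_j-1\}.$$
The union is disjoint because $\max C_j=m_j$ on $(-m)\Omega$.

**Step 3: matrix units.** In $E=E_O$ put $e_m=\sum_{\mathfrak q\in(-m)\Omega}e_{\mathfrak q}$ and $e=e_0$. By Lemma 2.2(a), $e$ commutes with the image of $T_\pi$, and $eE_ge=0$ for $g\notin\mathbb Z^I$. Therefore
$$eEe=\mathcal T,\qquad eae=\operatorname{pr}(a)e\quad(a\in A).\tag{3.2}$$

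For $m\in\mathcal M$ write $X^m=Z^m$ and $Y^m=Z^{-m}$. By (3.1), $c_m=X^mY^me$ is a unit of $K=E_0e$. Put
$$y_m=Y^me,\qquad x_m=c_m^{-1}X^m.$$
Then $x_my_m=e$. The idempotent $y_mx_m$ lies in $e_mE_0$. It acts as the identity on the nonzero element $Y^me_{\mathfrak p}\in e_{(-m)\mathfrak p}E$ for each $\mathfrak p\in\Omega$. Hence $y_mx_m=e_m$. The $y_mx_{m'}$ are therefore matrix units, and $E\cong M_d(\mathcal T)$.

Apply (2.1) to both $B$ and $T_\pi$, and use (F2) and Step 2. We obtain a bijection between:

- primes $Q$ of $A$ that are disjoint from $S$ and modulo which all $X_j,Y_j$ $(j\in F)$ are nilpotent;
- primes $\mathfrak P$ of $T_\pi$ satisfying (A1).

Put $\bar{\mathcal T}=\mathcal T/\mathfrak z\mathcal T$. Under this bijection $Q\cap R=J_O$, and $M_d(\bar{\mathcal T})$ is obtained from $A/Q$ by localizing at regular elements. This gives the assertion about rings of fractions. An element $a\in A$ vanishes in $M_d(\bar{\mathcal T})$ exactly when all $x_may_{m'}$ do. So (3.2) gives $Q=Q_{\mathfrak P}$.

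**Step 4: the pattern.** For $i\in I$, let $W_i'$ be the member of $\{X_i,Y_i\}$ other than $W_i$. In $B$ it differs from $t_i$ by a unit factor.

If $t_i$ is regular modulo $J$, it lies in no member of $O$, since $\sigma_j(t_i)\doteq t_i$ for $j\in F$. Then $W_i'$ is a unit of $E$, hence regular modulo $Q$.

Otherwise $t_i=Y_iX_i$ is not regular in $R/J_O\subseteq A/Q$. Then $W_i'$ is not regular modulo $Q$, hence is nilpotent. So $Q$ has pattern $\pi$ exactly when (A2) holds. ∎

## 4. Proof of Theorem B(2)

Fix an admissible $\mathfrak P$ and put $\bar A=A/Q_{\mathfrak P}\subseteq M_d(\bar{\mathcal T})$. By (3.2), $A'=A_Ie=e\bar Ae$. The idempotent $e$ need not belong to $\bar A$.

**Lemma 4.1.** *$\bar A$ is simple if and only if $A'$ is simple. In that case $\bar A\cong M_d(A')$.*

*Proof.* Put $m^*=(d_j-1)_{j\in F}$ and $c=c_{m^*}$. For $\mathfrak q\in O$, we have $-m^*\in C(\mathfrak q)$ only when $\mathfrak q\in\Omega$. So $Y^{m^*}=Y^{m^*}e$ by Lemma 2.2(a). Thus $c\in\bar A$, and $A'c=A_Ic\subseteq\bar A$.

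Suppose $\bar A$ is simple, and let $N\ne0$ be an ideal of $A'$. As $c$ is a unit of $\bar{\mathcal T}$, the set $Nc\subseteq\bar A$ is nonzero. Hence $e\in e\bar A(Nc)\bar Ae=A'NcA'\subseteq N$.

Suppose $A'$ is simple. Each $c_m$ is nonzero and commutes up to scalars with the generators of $A'$, so it is a unit of $A'$. Thus $A'=A'c\subseteq\bar A$. Hence $\bar A$ contains $e$ and all $x_m,y_m$, and $\bar A\cong M_d(A')$. ∎

**Lemma 4.2.** *Suppose $A'$ is simple and $\mathfrak P$ is homogeneous for the $\mathbb Z^I/L'$-grading, where $L'$ is a subgroup of $\mathbb Z^I$. Then $L'$ contains a positive vector.*

*Proof.* Choose $m$ with $(W_i')^m=0$ in $A'$ for all $i\in I_+\cup I_-$. The image of $A_g$ in $A'$ vanishes unless $g_i>-m$ on $I_+$ and $g_i<m$ on $I_-$. So the ideal generated by the nonzero element $\prod_{i\in I_+\cup I_-}W_i^{2m}$ lies in the sum of the images of the $A_g$ with $g$ positive. This ideal contains $1$. Take the degree-zero component for the $\mathbb Z^I/L'$-grading. ∎

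**The ring $R'$.** The ideal $\mathfrak z\mathcal T$ is homogeneous for the $\mathbb Z^I/L$-grading. So $A'$ inherits this grading, with degree-zero part $R'$.

For $g\in L$, the component $\mathcal T_g$ contains a central unit. Hence $\sigma_g$ is the identity on $K$, and $\bigoplus_{g\in L}\mathcal T_g=K\operatorname{Cen}(\mathcal T)$ is commutative. So $R'$ is commutative and commutes with $K$.

If $g\in L$ and $\ell=|g_i|>0$, then $\sigma_i^\ell(t_i)\doteq t_i$ in $K$. We have
$$X_i^\ell Y_i=\sigma_i^\ell(t_i)X_i^{\ell-1},\quad Y_iX_i^\ell=t_iX_i^{\ell-1},\quad X_iY_i^\ell=Y_i^{\ell-1}\sigma_i^\ell(t_i),\quad Y_i^\ell X_i=Y_i^{\ell-1}t_i.$$
So in $A'$ the elements $X_i^\ell$ and $Y_i^\ell$ commute up to scalars with all $X_j,Y_j$ $(j\in I)$, and they are normal. The same then holds for $Z^g$.

Therefore conjugation by $U^h$ restricts to an automorphism $\tau_h$ of $R'$. The image of $A_h$ lies in $KU^h$, so
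$$ar=\tau_h(r)a\qquad(a\in A_h,\ h\in\mathbb Z^I,\ r\in R').\tag{4.1}$$

**Necessity.** Let $Q_{\mathfrak P}$ be maximal, so that $A'$ is simple. Condition (M1) follows from the order isomorphisms (2.1), and (M2) from Lemma 4.2. If $N$ is a $\tau$-stable ideal of $R'$, then by (4.1) $NA'$ is an ideal of $A'$ with degree-zero part $N$. This gives (M3).

For (M4), fix $i\in I_0$ and $m\ge1$. First suppose some $g\in L$ has $\ell=|g_i|>0$. The nonzero normal elements $X_i^\ell,Y_i^\ell$ are then units of $A'$. So $t_i$ is a unit of $A'$, hence of $R'$.

Now suppose $g_i=0$ for all $g\in L$. Since $A'X_i^mA'=A'$, the identity is an $R$-linear combination of products $Z^hX_i^mZ^{h'}$ whose total degrees lie in $L$. Each such product is an element of $R'$ times
$$b=Z_i^{(h_i)}X_i^mZ_i^{(h_i')},\qquad h_i+m+h_i'=0.$$
If $h_i<0$, then $b$ is an $R$-multiple of $Y_i^{|h_i|}X_i^{|h_i|}\in Rt_i$. If $h_i\ge0$, then $b=X_i^{h_i+m}Y_i^{h_i+m}\in R\sigma_i^m(t_i)$. This proves (M4).

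**Sufficiency.** Assume (M1)–(M4), and let $N$ be a maximal ideal of $A'$. We show that $N=0$.

Take a positive $g\in L$. The element $Z^g$ is a product of units of $\bar{\mathcal T}$, so $R'Z^g$ is a nonzero $\tau$-stable ideal. By (M3), $Z^g$ is a unit of $R'$. Each $W_i$ with $i\in I_+\cup I_-$ is both a left and a right factor of $Z^g$, so it is a unit of $A'$.

For $i\in I_0$, applying the automorphisms $\tau_h$ to (M4) shows that the $\sigma_i^a(t_i)$, $a\in\mathbb Z$, are pairwise comaximal in $R'$. By (3.1), $X_i^mY_i^m$ and $Y_i^mX_i^m$ are comaximal. So $X_i$ is not nilpotent modulo $N$.

Step 1, applied to $A_I$, now shows that every $W_i$ is regular modulo $N$. By (4.1), $N\cap R'$ is $\tau$-stable, so $N\cap R'=0$.

By (M1) and (F4), the noetherian ring $\bar{\mathcal T}$ is simple. It is the localization of $A'$ at the elements $rs$, with $r$ regular in $R/J$ and $s\in S$. If $N\neq0$, then (F3) gives some $rs\in N$. Hence $r\in N\cap R'$, a contradiction. So $A'$ is simple, and Lemma 4.1 finishes the proof. ∎

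## 5. Proofs of Theorems C and D

The definitions give
$$\sigma_j(\xi_i)=q_i^{-\delta_{ij}}\xi_i,\qquad\sigma_i^m(t_i)\in R^\times\,(q_i^{1-m}\xi_i-1).\tag{5.1}$$
If $\ell_i<\infty$, then $\xi_i^{\ell_i}-1$ is central and is a unit multiple of $\prod_{m=0}^{\ell_i-1}\sigma_i^m(t_i)$. If $\ell_i=\infty$, then the $\sigma_i^m(t_i)$ are pairwise comaximal, so (3.1) gives
$$AX_i^mA=AY_i^mA=A\qquad(m\geq1).\tag{5.2}$$
In this case every $(a,g)\in G_\pi$ has $g_i=0$, since $u^aU^g$ commutes with $\xi_i$.

*Proof of Theorem C.* (1) The quantum torus $T_\pi$ is graded-simple for its monomial grading. By (F4), its primes are the $\mathfrak nT_\pi$. It remains to translate admissibility.

For $j\in F$, the element $\xi_j$ is central in $T_\pi$, and $t_j\in J$ means $q_j\xi_j-1\in\mathfrak n$. Given this, $\sigma_j^m(t_j)\in J$ means $q_j^m=1$. So (A1) holds exactly when $q_j\xi_j-1\in\mathfrak n$ and $\ell_j<\infty$ for all $j\in F$, and then $d_j=\ell_j$.

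For $i\in I$, suppose $t_i$ is not regular modulo $J$. Then $t_i\in\mathfrak p$ for some $\mathfrak p\in\Omega$. Since $\Omega$ is finite, $\sigma_i^m(t_i)\in\mathfrak p$ for some $m\ge1$. By (5.1), $\ell_i<\infty$ and $\xi_i^{\ell_i}-1\in\mathfrak p$. This element is invariant, so it lies in $J$, hence in $\mathfrak n$. Conversely, if $\xi_i^{\ell_i}-1\in\mathfrak n$, then a product of translates of $t_i$ vanishes modulo $J$, so $t_i$ is not regular. Theorem B(1) now gives (1).

(2) By Lemma 4.1, we must decide when $A'$ is simple. If it is, so is its localization $T_\pi/\mathfrak nT_\pi$, and $\mathfrak n$ is maximal. Lemma 4.2, with $L'$ the projection of $G_\pi$ to $\mathbb Z^I$, gives a positive vector.

Conversely, assume both conditions. The field $\operatorname{Cen}(T_\pi)/\mathfrak n$ is finite over $\Bbbk$. So any of its nonzero elements that lies in $A'$ is a unit of $A'$.

For $i\in I_0$ with $\ell_i<\infty$, this applies to $\xi_i^{\ell_i}-1$. Thus $t_i$ and $\sigma_i(t_i)$ are units of $A'$, and so is $X_i$. A central monomial $u^aU^g$ with $g$ positive therefore lies in $A'$, and is a unit there. Hence $W_i$ is a unit of $A'$ for all $i\in I_+\cup I_-$.

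Together with (5.2), this shows that no $W_i$ is nilpotent modulo a maximal ideal $N$ of $A'$. So all $W_i$ are regular modulo $N$, and $N$ does not meet $S$. Since $A'_S=T_\pi/\mathfrak nT_\pi$ is simple and noetherian, (F3) gives $N=0$.

(3) The simple ring $\Gamma=T_\pi/\mathfrak nT_\pi$ is a twisted group algebra over $\Bbbk$ of $\Delta=(\mathbb Z^{2n}\times\mathbb Z^I)/G_\pi$. The commutation pairing embeds $\Theta$ in $\operatorname{Hom}(\Delta,\Bbbk^\times)$, so $|\Theta|$ is invertible in $\Bbbk$.

The subalgebra $\Gamma_\Theta$ supported on $\Theta$ is therefore semisimple. It has dimension $|\Theta|$, and its centre has dimension $|\Theta_0|$. Since $\Gamma$ is simple, conjugation by monomials permutes the blocks of $\Gamma_\Theta$ transitively. So there are $|\Theta_0|$ blocks, each a matrix algebra of size $\sqrt{|\Theta|/|\Theta_0|}$.

Thus $1$ is a sum of $\sqrt{|\Theta||\Theta_0|}$ orthogonal primitive idempotents $f$ of $\Gamma_\Theta$, all equivalent in $\Gamma$. By Schur's lemma, every nonzero $\Delta/\Theta$-homogeneous element of $f\Gamma f$ is invertible. Since $\Delta/\Theta$ is free abelian, $f\Gamma f$ is a domain. Hence $\operatorname{rk}\Gamma=\sqrt{|\Theta||\Theta_0|}$. Theorem B(1) multiplies this by $d=\prod_{j\in F}\ell_j$. ∎

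*Proof of Theorem D.* (1) Let $\bar A$ be any factor ring of $A$, and let $W\in\{X_i,Y_i\}$. By the Ore condition,
$$N=\{a\in\bar A:W^ma=0\text{ for some }m\}$$
is a two-sided ideal. It is finitely generated as a right ideal, so $W^mN=0$ for a single $m$. By (5.2), $N=AW^mAN=0$. The other side is symmetric, so $W$ is regular in $\bar A$.

Consequently every ideal of $A$ is the contraction of its extension to the quantum torus $T=A[X_1^{-1},\dots,X_n^{-1}]$. With (F3), this identifies the ideals of $A$ with those of $T$. By the remark after (5.2), $\operatorname{Cen}(T)=R^{\mathbb Z^n}$. Now apply (F4).

(2) The ideal $\mathfrak nA$ is maximal and graded, with degree-zero part $\mathfrak nR$. By Theorem A, $\mathfrak nR$ is radical, and the Goldie rank is the number of its minimal primes.

Let $G'\subseteq\mathbb Z^{2n}$ be the preimage of $\Theta$. Then $R/\mathfrak nR$ is a Laurent polynomial ring over $\Bbbk[G']/\mathfrak n\Bbbk[G']$. The latter is a reduced $K_{\mathfrak n}$-algebra of dimension $|\Theta|$, and we must count its field factors.

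The action embeds $\Theta$ in $\operatorname{Hom}(\mathbb Z^n,\Bbbk^\times)$, so $\Bbbk$ contains a primitive $\nu$th root of unity. Each field factor is obtained from $K_{\mathfrak n}$ by adjoining $\nu$th roots of the elements $u^{\nu a}$, $a\in G'$. By Kummer theory its degree is $|\operatorname{im}\chi_{\mathfrak n}|$. So the number of factors is $|\Theta|/|\operatorname{im}\chi_{\mathfrak n}|=|\ker\chi_{\mathfrak n}|$. ∎

## 6. A non-noetherian TGWA

Gaddis and Rosso [GR, Introduction] record as open the question whether every TGWA over a noetherian ring is noetherian. The answer is no. So Theorem A would not cover all Cartan types if it assumed $B$ noetherian.

**Proposition 6.1.** *Let $\operatorname{char}\Bbbk=0$ and $R=\Bbbk[z]$. The TGWA with*
$$\sigma_1(z)=z+1,\quad\sigma_2=\sigma_1^{-1},\quad t_1=z(z-1),\quad t_2=z(z+1),\quad\mu_{12}=\mu_{21}=1$$
*is a regular, consistent domain that is neither left nor right noetherian.*

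*Proof.* Let $D$ be the rank-one generalized Weyl algebra over $R$ with automorphism $\sigma_1$ and generators $x,y$ satisfying $yx=t_1$ and $xy=t_2$. It is a domain. Adjoin a central Laurent variable $c$, and grade $D[c^{\pm1}]$ by $\deg x=-\deg y=(1,0)$ and $\deg c=(1,1)$.

The elements
$$X_1=x,\qquad Y_1=y,\qquad X_2=cy,\qquad Y_2=c^{-1}x$$
satisfy the defining relations of the twisted generalized Weyl construction. Together with $R$ they generate a graded domain $B$ with $B_0=R$ and all $B_g\ne0$. So every nonzero graded ideal of $B$ meets $R$ nontrivially. Hence $B$ is the TGWA in question.

There is a homomorphism $D\to\Bbbk$ killing $x$, $y$ and $z$. It follows that $B_{(m,m)}\subseteq zRc^m$ for $m\neq0$. On the other hand,
$$b_m:=X_1^mX_2^m=c^m\prod_{j=1}^m(z+j)(z+j-1)\notin z^2Rc^m\qquad(m\geq1).$$
The degree-$(m,m)$ part of the left or right ideal generated by $b_1,\dots,b_{m-1}$ lies in $z^2Rc^m$, so it does not contain $b_m$. Both chains of one-sided ideals are therefore strictly increasing. ∎
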